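\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\title[Non-negative bases and bases of translates]
{Short constructions of non-negative bases and bases of translates in $L^p(\R)$}
\author{Claude}
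\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freeman, Liehr and Taylor recently showed that $L^p(\R)$ has non-negative
Schauder bases with constant arbitrarily close to one for $1\le p<\infty$, and
Schauder bases of translates for $2\le p<\infty$. We give much shorter proofs of
these theorems. We recover the entire generator, the basis constant $1+\eps$ at
$p=2$, and, for $p>2$, the non-negative generator with parameters in any
unbounded set. The main new step, at $p=2$, is to add to the generator a small
function whose translates have a prescribed Gram matrix.
\end{abstract}

\maketitle

\section{Introduction}

This article contains short proofs of the theorems of Freeman, Liehr and
Taylor~\cite{FLT} on Schauder bases of $L^p(\R)$ formed by non-negative
functions or by translates of one function. No result of \cite{FLT} is assumed.
Besides elementary facts about bases, we use three classical theorems, recalled
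in Section~\ref{ss:notation}.

Olson and Zalik~\cite{OZ} asked whether $L^2(\R)$ has a basis of translates.
Unconditional bases of this kind were ruled out in \cite{OZ,OSSZ,FOSZ}, and the
first positive results concerned weaker systems. Olevskii~\cite{Ol} found
complete systems of almost integer translates in $L^2(\R)$. Freeman, Odell,
Schlumprecht and Zs\'ak~\cite{FOSZ} built Schauder frames of translates along
any unbounded sequence when $p>2$. Lev and Tselishchev~\cite{LT2,LTp} built
Schauder frames of uniformly discrete translates for $p>(1+\sqrt5)/2$. Bases of
translates for $2\le p<\infty$ were finally obtained in \cite{FLT}.

Non-negative bases were found by Johnson and Schechtman~\cite{JS} for $p=1$, and
by Freeman, Powell and Taylor~\cite{FPT} for $p=2$. The other exponents were
again settled in \cite{FLT}.

\subsection{Main results}

Let $1/p+1/q=1$ and $\pair fg=\int fg$. A Schauder basis $(f_n)$ of $L^p(\R)$
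has coefficient functions $\gamma_n\in L^q(\R)$ and partial sum projections
$P_nf=\sum_{j\le n}\pair f{\gamma_j}f_j$. Its \emph{basis constant} is
$\sup_n\norm{P_n}$, and it is \emph{monotone} if this constant is one. We write
$T_\lambda f=f(\,\cdot-\lambda)$. The following four statements are the main
results of \cite{FLT}. They hold over both real and complex scalars.

\begin{theorem}\label{thm:positive}
For $1\le p<\infty$ and $\eps>0$, the space $L^p(\R)$ has a Schauder basis of
non-negative functions with constant less than $1+\eps$. A basis of non-negative
functions is never monotone.
\end{theorem}

\begin{corollary}\label{cor:dual}
For $1\le p<\infty$ and $\eps>0$, the space $L^p(\R)$ has a Schauder basis with
non-negative coefficient functions and constant less than $1+\eps$. A basis with
non-negative coefficient functions is never monotone.
\end{corollary}

\begin{theorem}\label{thm:translates}
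If $2\le p<\infty$, then $L^p(\R)$ has a Schauder basis of the form
$(T_{\lambda_n}g)$, where $g$ is real-valued and $\lambda_n\in\R$.
\end{theorem}

\begin{theorem}\label{thm:properties}
In Theorem~\ref{thm:translates}, $g$ may be taken to be the restriction of an
entire function, with the following further properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $p=2$, the basis constant is less than any given $1+\eps$.
\item If $p>2$, then $g\ge0$, and the $\lambda_n$ are distinct points of any
given unbounded set $S\subset\R$.
\end{enumerate}
\end{theorem}

The largest saving is at $p=2$. In \cite{FLT} the weight $|\widehat g|^2$ is
only ever decreased. That proof needs an induction on tori of growing dimension,
a spectral construction that singles out one direction, and two further layers
of independent copies. We also \emph{add} a small function to the generator. One
explicit weight on $\T^2$ then replaces all of these steps.

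For $p>2$, we stop approximating each function after finitely many steps. This
removes the block operator estimates and the lower $\ell_p$ estimates of
\cite{FLT}, and a single construction gives both Theorem~\ref{thm:translates}
and Theorem~\ref{thm:properties}(ii). For non-negative bases, an operator with
square zero replaces the Toeplitz basis, the estimate for its inverse, and the
paired vectors.

Borrowed ideas are identified in the outline that precedes each construction. We
do not reprove the side refinements in \cite{FLT}, such as the bound $12+\eps$
for signed generators when $p>2$, or the Gaussian decay of $\widehat g$ when
$p=2$. Unlike the main theorems of \cite{FLT}, our proofs have not been checked
in Lean.

\subsection{Notation}\label{ss:notation}

We work with real scalars. This loses nothing, since an operator on real $L^p$
has the same norm as its complexification, and a complex basis with real
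coefficient functions consists of real functions. The basis constant of a finite
independent list is computed on its span. A \emph{decomposition} is a Schauder
decomposition into finite-dimensional subspaces, and its constant is defined as
for bases. We use the following standard facts; see \cite[Chapter~1]{LTz}.
\begin{enumerate}[label=(B\arabic*)]
\item A sequence with dense span whose initial segments have basis constants at
most $K$ is a basis with constant at most $K$.
\item If $\norm{U-I}\le\rho<1$, then $U$ maps a basis or decomposition with
constant $K$ to one with constant at most $K(1+\rho)/(1-\rho)$. In particular,
$(f_n')$ is a basis if $(f_n)$ is a basis and
$\sum_n\norm{\gamma_n}_q\norm{f_n'-f_n}_p<1$.
\item Let the sets $A_j$ be disjoint, and let each $L^p(A_j)$ have a
decomposition with constant at most $K$. Any interleaving that preserves their
orders is a decomposition of $L^p(\bigcup_jA_j)$ with constant at most $K$.
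\end{enumerate}

Let $\T$ be the unit circle with its probability Haar measure. The three
classical theorems are these.
\begin{itemize}
\item \emph{Hilbert's inequality} \cite[Chapter~IX]{HLP}. For $1<p<\infty$, the
matrix $(1/(i+j-1))_{i,j\ge1}$ has norm $\pi/\sin(\pi/p)$ on $\ell_p$.
\item \emph{Kronecker's theorem} \cite[Chapter~XXIII]{HW}. If
$\lambda_1,\dots,\lambda_n$ are linearly independent over $\Q$, then the curve
$t\mapsto(e^{2\pi i\lambda_jt})_j$ is dense in $\T^n$.
\item \emph{Wiener's theorem} \cite{Wi}. If $g\in L^2(\R)$ and $\widehat g\ne0$
almost everywhere, then the translates of $g$ span a dense subspace of $L^2(\R)$.
\end{itemize}

Let $\G$ be the real span of the Gaussians $e^{-a(x-s)^2}$ with $a>0$ and
$s\in\R$, and let $\G_+$ consist of the combinations with non-negative
coefficients. These sets are dense in $L^p(\R)$ and in its positive cone,
respectively. For $g\in\G$, we have $T_\lambda g\to0$ locally uniformly on $\C$
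as $|\lambda|\to\infty$. Put
\[
[g]_R=\norm g_p+\sup_{|z|\le R}|g(z)|.
\]
If $g_t\in\G$ and $\sum_t[g_t-g_{t-1}]_t<\infty$, then $(g_t)$ converges in
$L^p(\R)$ to the restriction of an entire function.

\section{Outline of the construction of non-negative bases}\label{sec:outline}

The general scheme is that of \cite{FPT,FLT}. We cut intervals unequally, so
that the resulting Haar-type functions are only slightly negative, and we use
new unit intervals as auxiliary space. An operator close to the identity then
removes the negative values. As in \cite{FLT}, this is possible because the
Hilbert matrix is bounded while the harmonic series diverges. Our change is to
exploit this fact through an operator $V$ with $V^2=0$, so that
$(I+V)^{-1}=I-V$. Perturbations of this shape are a classical source of
conditional bases \cite{PS,MS}.

We maintain a finite partition, into intervals, of a finite union of unit
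intervals $[l,l+1)$, $l\in\Z$. Initially it is $\{[0,1)\}$. At each stage we
subdivide the interval that has been in the partition longest, breaking ties
arbitrarily. We also adjoin some unit intervals, always the first unused ones in
a fixed enumeration. The pieces will have relative length at most a fixed number
less than one. Hence every unit interval is eventually adjoined, and the mesh on
it tends to zero. The \emph{averaging operator} of a partition replaces $f$ by
its average $f_D$ on each interval $D$ of the partition, and by zero elsewhere.
These operators are contractive on every $L^s$, and they tend strongly to the
identity when $s<\infty$.

\section{Non-negative bases for \texorpdfstring{$1<p<\infty$}{1<p<infinity}}
\label{sec:positive}

Fix $\alpha>0$ and $0<\rho<1$.

\subsection{The reference basis}

Start with $v_1=\1_{[0,1)}$. Let $D$ be the interval to be subdivided at some
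stage, and let $N\ge2$ be an integer to be chosen. Split the left half of $D$
into consecutive intervals $B_1,\dots,B_N$ of equal length, and put
$C_j=D\setminus(B_1\cup\dots\cup B_j)$, with $C_0=D$. Let $J_1,\dots,J_N$ be new
unit intervals. Append the vectors $\varphi_1,u_1,\dots,\varphi_N,u_N$, where
\[
\varphi_j=|B_j|^{-1/p}\Bigl(\1_{B_j}-\frac{|B_j|}{|C_{j-1}|}\1_{C_{j-1}}\Bigr),
\qquad u_j=\1_{J_j}.
\]
Each vector corresponds to one cut or to one adjoined interval. The resulting
sequence $(v_n)$ is orthogonal, and its partial sum projections $P_n$ are the
averaging operators of the successive partitions. It is therefore a monotone
basis of $L^p(\R)$.

The coefficient of $\varphi_j$ in $f$ is
$\varphi_j^*(f)=|B_j|^{1/p}(f_{B_j}-f_{C_j})$. Since $|C_j|\ge|D|/2$, H\"older's
inequality and the definition of $\varphi_j$ give
\begin{equation}\label{eq:phi}
\norm{(\varphi_j^*(f))_j}_{\ell_p}\le2\norm f_p,\qquad
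\varphi_j\ge-2N^{-1/q}|D|^{-1/p}\1_D.
\end{equation}

\subsection{One stage}

Define
\[
Vf=\alpha\sum_{i,j=1}^N\frac{\varphi_j^*(f)}{1+|i-j|}\,u_i,\qquad
Zf=\frac{2N^{-1/q}}{\alpha\log N}
\Bigl(\int_{J_1\cup\dots\cup J_N}f\Bigr)|D|^{-1/p}\1_D.
\]
Both operators annihilate the reference vectors of all other stages, because
every $\varphi_j$ has integral zero on every unit interval. Also $V^2=0$.

\begin{lemma}\label{lem:stage}
We have $\norm Z=2/(\alpha\log N)$. If $v_n$ belongs to the present stage, then
$(I+Z)(I+V)v_n\ge0$ and
\[
\norm{(I+V)P_n(I-V)}\le1+4\alpha\pi/\sin(\pi/p).
\]
\end{lemma}

\begin{proof}
The value of $\norm Z$ is immediate. We have $(I+Z)(I+V)u_j=u_j+Zu_j\ge0$. Next,
$Z\varphi_j=0$, $V\varphi_j\ge0$, and
$\int V\varphi_j\ge\alpha\sum_{i\le N}1/i\ge\alpha\log N$. By \eqref{eq:phi},
\[
(I+Z)(I+V)\varphi_j\ge\varphi_j+ZV\varphi_j\ge0.
\]

Since $VP_nV=0$, we have $(I+V)P_n(I-V)=P_n+(VP_n-P_nV)$. Suppose that $P_n$
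retains $\varphi_1,\dots,\varphi_a$ and $u_1,\dots,u_b$, so that
$b\in\{a-1,a\}$. Then
\[
(VP_n-P_nV)f=\alpha\sum_{i,j}
\frac{\1_{\{j\le a\}}-\1_{\{i\le b\}}}{1+|i-j|}\,\varphi_j^*(f)u_i.
\]
The nonzero entries form two blocks, one with $j\le a\le i$ and one with
$i\le a\le j$. In each block $1+|i-j|=i'+j'-1$, where $i'=1+|i-a|$ and
$j'=1+|j-a|$. So each block is, up to sign, a submatrix of the Hilbert matrix.
Hilbert's inequality and \eqref{eq:phi} finish the proof.
\end{proof}

\subsection{Assembling the basis}\label{ss:assembly}

Write $V_k,Z_k$ for the operators of stage $k$, and choose $N$ at that stage so
large that $\norm{Z_k}\le\rho2^{-k}$. Put $w_1=v_1$, and $w_n=(I+V_k)v_n$ for
$n$ in stage $k$. This does not change the span of any stage. For $n$ in stage
$k$, the operator $(I+V_k)P_n(I-V_k)$ fixes $w_m$ for $m\le n$ and annihilates
it for $m>n$. By (B1) and Lemma~\ref{lem:stage}, $(w_n)$ is a basis. Put
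\[
f_n=Uw_n,\qquad U=I+\sum_kZ_k.
\]
Then $f_1=\1_{[0,1)}$, and $f_n=(I+Z_k)(I+V_k)v_n\ge0$ for $n$ in stage $k$. By
(B2), $(f_n)$ is a basis with constant at most
\[
\Bigl(1+\frac{4\alpha\pi}{\sin(\pi/p)}\Bigr)\frac{1+\rho}{1-\rho}.
\]
This is less than $1+\eps$ when $\alpha$ and $\rho$ are small.

\section{The case \texorpdfstring{$p=1$}{p=1}}\label{sec:l1}

Here we use a slight variant of the argument in \cite{FLT}, which is already
short. Write $e_D=\1_D/|D|$, fix $0<\theta<1/2$, and start with $\1_{[0,1)}$. At
each stage, split $D$ into intervals $B,C$ with $|B|=\theta|D|$, adjoin one unit
interval $J$, and append
\[
e_D+e_J,\qquad e_B+e_J,
\]
in this order. The list remains a basis of the step functions on the current
partition. This space is isometric to a finite-dimensional $\ell_1$, with the
normalized indicators as unit vectors.

Let $Q$ discard both new vectors, and let $Q'$ discard only the second. Both
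maps fix $e_D$ and the indicators of the unaffected intervals. As
$e_D=\theta e_B+(1-\theta)e_C$, we find
\begin{align*}
Qe_J&=-e_D,&Qe_B&=e_D,&Qe_C&=e_D,\\
Q'e_J&=e_J,&Q'e_B&=-e_J,&Q'e_C&=(e_D+\theta e_J)/(1-\theta).
\end{align*}
Thus $\norm Q=1$ and $\norm{Q'}=(1+\theta)/(1-\theta)$. On the span of finitely
many stages, every partial sum projection is a composition of maps $Q$ and at
most one map $Q'$. By (B1), we obtain a non-negative basis of $L^1(\R)$ with
constant at most $(1+\theta)/(1-\theta)$, which tends to one as $\theta\to0$.

\section{Lower bounds and duality}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Existence was proved in Sections~\ref{sec:positive} and~\ref{sec:l1}. Suppose
that $(f_n)$ is a non-negative monotone basis, and let $A=\{f_1>0\}$. For
$n\ge2$ we have $\norm{f_1-tf_n}_p\ge\norm{f_1}_p$, so the right derivative of
$\norm{f_1-tf_n}_p^p$ at $t=0$ is non-negative.

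For $p>1$ this derivative is $-p\int f_1^{p-1}f_n$. Hence every $f_n$ with
$n\ge2$ vanishes on $A$, and $L^p(A)$ is one-dimensional, which is absurd.

For $p=1$, where \cite{FLT} appeals to \cite{DO}, we argue directly. Take $h$
with $0\le h\le f_1$ that is not a multiple of $f_1$. From
$f_1=\1_AP_nh+\1_AP_n(f_1-h)$ we get
\[
\norm{f_1}_1\le\norm{\1_AP_nh}_1+\norm{f_1}_1-\norm h_1.
\]
So $\norm{\1_AP_nh}_1\ge\norm h_1\ge\norm{P_nh}_1$, and every $P_nh$ vanishes
outside $A$. For some $n\ge2$, the function $P_nh-P_{n-1}h$ is a nonzero
multiple of $f_n$. This $f_n$ vanishes outside $A$, and the derivative equals
$-\int f_n<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dual}]
For $1<p<\infty$, take the coefficient functions of a non-negative basis of
$L^q(\R)$. By reflexivity they form a basis of $L^p(\R)$ with the same constant.

For $p=1$ we run Section~\ref{sec:positive} in $L^\infty$, using the summing
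basis as in \cite{FLT}. Keep the $\varphi_j$, with $1/p$ read as zero, and set
\[
u_j=\sum_{i=j}^N\1_{J_i},\qquad
Vf=\alpha\sum_{j=1}^N\varphi_j^*(f)u_j,\qquad
Zf=\frac1{\alpha N}\Bigl(\int_{J_N}f\Bigr)\1_D.
\]
Now $P_n$ averages and then copies the value on the last adjoined interval
$J_b$ of the stage to $J_{b+1},\dots,J_N$. It is contractive on $L^\infty$, and
it is an averaging operator at the end of each stage. The commutator
$VP_n-P_nV$ is zero or $f\mapsto\alpha\varphi_a^*(f)u_a$, so its norm is at most
$2\alpha$. Also $\norm Z=1/(\alpha N)$ and
$ZV\varphi_j=N^{-1}\1_D\ge-\varphi_j$.

As in Section~\ref{ss:assembly}, we obtain functions $f_n\ge0$ and projections
\[
U(I+V_k)P_n(I-V_k)U^{-1}=\sum_{j\le n}\pair\cdot{\gamma_j}f_j
\]
of norm at most $(1+2\alpha)(1+\rho)/(1-\rho)$. Each factor is the adjoint of an
operator on $L^1$, so $\gamma_j\in L^1$. The preadjoints
$\sum_{j\le n}\pair{f_j}\cdot\gamma_j$ have the same norms. At the ends of
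stages they are averaging operators conjugated by a fixed isomorphism of $L^1$,
so along these indices they tend strongly to the identity. By (B1), $(\gamma_n)$
is a basis of $L^1(\R)$ with coefficient functions $f_n\ge0$ and constant as
close to one as we wish.

Finally, suppose that a monotone basis $(f_n)$ of $L^p(\R)$ has $\gamma_n\ge0$
for all $n$. Then
$1\le\int f_1^+\gamma_1\le\norm{f_1^+}_p\norm{\gamma_1}_q
\le\norm{f_1}_p\norm{\gamma_1}_q=1$, so $f_1\ge0$. By biorthogonality, every
$\gamma_n$ with $n\ge2$ vanishes on $A=\{f_1>0\}$. Again $L^p(A)$ would be
one-dimensional.
\end{proof}

\section{Outline of the construction of translates for
\texorpdfstring{$p>2$}{p>2}}

Fix $2<p<\infty$ and an unbounded set $S\subset\R$. A small change of the
generator produces translates close to $e_i+N^{-1/q}h$, $1\le i\le N$, where $h$
is prescribed and the $e_i$ are disjointly supported far away. This device comes
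from \cite[Theorem~3.2]{FOSZ}, and the use of Gaussians with it comes from
\cite{FLT}.

Following \cite{FLT}, we apply the device in a chain, each family being aimed at
twice the normalized sum of the preceding $e_i$. In \cite{FLT} the chains are
infinite and are interwoven. We stop after $m$ steps. The span of the chain is
then a hyperplane, as for the single families in \cite[Section~4]{FOSZ}, and it
contains a vector within $2^{1-m}$ of the function we aimed at. The one missing
direction is dealt with at a later stage. The chains then span the blocks of a
small perturbation of an obvious decomposition of $L^p(\R)$.

\section{Finite families of translates}

\begin{lemma}\label{lem:family}
Let $g\in\G_+$ with $1<\norm g_p<2$, let $0\le h\in L^p(\R)$, and let
$R,\delta>0$. There are $g'\in\G_+$, parameters $\lambda_1,\dots,\lambda_N\in S$,
and functions $e_1,\dots,e_N\ge0$ with disjoint compact supports outside
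$[-R,R]$, such that $g'$ and all the $e_i$ have norms in $(1,2)$ and
\[
[g'-g]_R<\delta,\qquad
\sum_{i=1}^N\norm{T_{\lambda_i}g'-e_i-N^{-1/q}h}_p<\delta.
\]
\end{lemma}

\begin{proof}
Since $1/p<1/q$, we can fix $N$ with
$\eta:=N^{1/p-1/q}\norm h_p<\min\{\delta,2-\norm g_p\}$. With $N$ fixed, density
allows us to assume that $h\in\G_+$. Let $g_0,h_0$ be the restrictions of $g,h$
to $[-M,M]$, and put
\[
g'=g+N^{-1/q}\sum_jT_{-\lambda_j}h,\qquad
e_i=T_{\lambda_i}g_0+N^{-1/q}\sum_{j\ne i}T_{\lambda_i-\lambda_j}h_0.
\]
For large $M$, we have $\norm{g_0}_p>1$, and the last inequality of the lemma
holds whatever the $\lambda_j$ are.

Choose $\lambda_j\in S$ with $|\lambda_{j+1}|>4|\lambda_j|$. Any two of the
numbers $0$, $\pm\lambda_i$ and $\lambda_i-\lambda_j$ $(i\ne j)$ differ by a
nontrivial sum $\sum a_i\lambda_i$ with integers $|a_i|\le2$, and hence by at
least $|\lambda_1|/3$. For large $|\lambda_1|$, all the summands of all the
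$e_i$ therefore have disjoint supports outside $[-R,R]$, and
$1<\norm{e_i}_p\le\norm g_p+\eta<2$. Finally $g'\ge g$, and $[g'-g]_R\to\eta$ as
$|\lambda_1|\to\infty$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $r$ and $e_{n,i}$, for $1\le n\le m$ and $1\le i\le N_n$, be disjointly
supported functions with norms in $[1,2]$. Put
\[
u_0=r,\qquad u_n=N_n^{-1/p}\sum_ie_{n,i},\qquad
x_{n,i}=e_{n,i}+2N_n^{-1/q}u_{n-1}.
\]
The $x_{n,i}$ have basis constant at most $18$. There is a subspace $Y$ with
\[
\spn\{e_{n,i}\}=Y\oplus\R u_m,\qquad
\spn\{x_{n,i}\}=Y\oplus\R\bigl(r-(-2)^{-m}u_m\bigr),
\]
and in the first sum the projection onto $\R u_m$ has norm at most $4$.
\end{lemma}

\begin{proof}
For $y=y_0r+\sum y_{n,i}e_{n,i}$, let $|y|$ be the $\ell_p$ norm of the
coordinates, so that $|y|\le\norm y_p\le2|y|$. Put $\mu_0(y)=y_0$ and
$\mu_n(y)=N_n^{-1/q}\sum_iy_{n,i}$. Then $\mu_n(u_l)=\delta_{nl}$, and
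$\mu=(\mu_0,\dots,\mu_m)$ satisfies $\norm{\mu(y)}_{\ell_p}\le|y|$ by H\"older's
inequality.

Let $y=\sum c_{n,i}e_{n,i}$ and $x=\sum c_{n,i}x_{n,i}$. Then
$x-y=2\sum_{n\ge1}\mu_n(y)u_{n-1}$, so $|x-y|=2\norm{\mu(y)}_{\ell_p}$. Also
$\mu_n(x)=\mu_n(y)+2\mu_{n+1}(y)$ for $0\le n\le m$, where
$\mu_0(y)=\mu_{m+1}(y)=0$. The triangle inequality gives
$|x|\ge\norm{\mu(x)}_{\ell_p}\ge\norm{\mu(y)}_{\ell_p}$. Hence $|x|\le3|y|$ and
$|y|\le3|x|$, which gives the bound $18$.

The functional $\phi=\sum_{n=0}^m(-2)^{n-m}\mu_n$ annihilates every $x_{n,i}$.
By counting dimensions, its kernel is their span. Since $\norm\phi\le2$,
$\phi(u_m)=1$ and $\phi(r)=(-2)^{-m}$, we may take
$Y=\ker\phi\cap\spn\{e_{n,i}\}$.
\end{proof}

\section{Passing to one generator}

We need bases with a prescribed first vector, and we obtain them as in
\cite{FLT}. If $e\ge0$ and $\norm e_p=1$, the formula
$\psi\mapsto e(x)\,\psi(\int_{-\infty}^xe^p)$ defines a lattice isometry of
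$L^p(0,1)$ onto $L^p(\{e>0\})$ that sends $1$ to $e$. Suppose that
$A\supset\{e>0\}$ and that $e$ vanishes on a subset of $A$ of positive measure.
Combining maps of this form gives a lattice isometry of $L^p(\R)$ onto $L^p(A)$
that sends $\1_{[0,1)}$ to $e$. By Section~\ref{ss:assembly}, $L^p(A)$ has a
non-negative basis with constant at most $2$ that begins with $e$.

\begin{proof}[Proof of Theorems~\ref{thm:translates} and~\ref{thm:properties}
for $p>2$]
We shall partition $\R$ into shells $A_0=[-1,1]$ and
$A_k=\{R_{k-1}<|x|\le R_k\}$, with $R_0=1$. Each shell will carry an infinite
list of \emph{targets}, which are non-negative functions with norms in $[1,2]$.
The targets of $A_0$ form a normalized non-negative basis of $L^p(A_0)$ with
constant at most $2$. Let $g_0$ be a Gaussian of norm $3/2$.

\emph{Stage $k\ge1$.} Let $2^\nu$ be the largest power of two dividing $k$, so
that $\nu<k$. Let $r_k$ be the first unused target of $A_\nu$, and put
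$m=m_k=k+7$. Starting from $u_0=r_k$, apply Lemma~\ref{lem:family} for
$n=1,\dots,m$, with the current generator and $h=2u_{n-1}$. Each application
gives functions $e_{n,i}$, and we define $u_n$ and $x_{n,i}$ as in
Lemma~\ref{lem:chain}.

In the $t$-th application overall, we denote the new generator by $g_t$. We take
$R\ge\max\{t,R_{k-1}\}$ so large that $[-R,R]$ contains the supports of all
earlier $e_{n,i}$. We take
\[
\delta=\delta_t=10^{-4}2^{-t}/(1+M_t),
\]
where $M_t$ is the number of parameters chosen before this application.

Let $Y_k$ be the subspace given by Lemma~\ref{lem:chain}, and write $u^{(k)}$
for $u_m$. Choose $R_k\ge R_{k-1}+1$ so that the supports of the $e_{n,i}$ lie
in $[1-R_k,R_k-1]$. Partition $A_k$ into sets, one for each $e_{n,i}$,
consisting of its support and a further set of positive measure. By the
paragraph before the proof and (B3), $L^p(A_k)$ has a non-negative basis with
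constant at most $2$ that lists all the $e_{n,i}$ first, followed by normalized
functions $f_{k,1},f_{k,2},\dots$. By Lemma~\ref{lem:chain},
\begin{equation}\label{eq:shell}
Y_k,\quad\R u^{(k)},\quad\R f_{k,1},\quad\R f_{k,2},\quad\dots
\end{equation}
is a decomposition of $L^p(A_k)$ with constant at most $10$. We declare
$u^{(k)},f_{k,1},f_{k,2},\dots$ to be the targets of $A_k$.

\emph{The vectors $x_{n,i}$ form a basis.} Every target is used exactly once.
Those of $A_k$ are used in their given order and only after stage $k$. Hence
\[
\R r_1,\quad Y_1,\quad\R r_2,\quad Y_2,\quad\dots
\]
is an interleaving, preserving their orders, of the basis of $L^p(A_0)$ and the
decompositions \eqref{eq:shell}. By (B3) it is a decomposition of $L^p(\R)$ with
constant at most $10$. The coefficient functional $r_k^*$ of $r_k$ thus has norm
at most $20$. The operator
\[
Uf=f-\sum_k(-2)^{-m_k}r_k^*(f)u^{(k)}
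\]
satisfies $\norm{U-I}\le40\sum_k2^{-k-7}<1/2$. By Lemma~\ref{lem:chain}, it maps
$\R r_k\oplus Y_k$ onto the span of the $x_{n,i}$ of stage $k$. These spans
therefore form a decomposition with constant at most $30$. Listing the $x_{n,i}$
stage by stage gives a basis $(x_j)$ with constant at most $30+60\cdot18=1110$.
Since $\norm{x_j}_p\ge1$, its coefficient functions have norms at most $2220$.

\emph{The translates form a basis.} The $g_t$ converge in $L^p(\R)$ to a
function $g\ge0$ with an entire extension. Let $\lambda_j\in S$ be the parameter
chosen together with $x_j$. The $t$-th application contributes an error of at
most $\delta_t$ in total for its own vectors, and it moves each of the $M_t$
earlier translates by at most $\delta_t$. Therefore
\[
\sum_j\norm{T_{\lambda_j}g-x_j}_p\le\sum_t(1+M_t)\delta_t=10^{-4}.
\]
By (B2), $(T_{\lambda_j}g)$ is a basis. In particular, the $\lambda_j$ are
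distinct.
\end{proof}

\section{Outline of the construction of translates for
\texorpdfstring{$p=2$}{p=2}}

From now on $p=2$, and $P_E$ denotes orthogonal projection onto $E$. The overall
plan is that of \cite{FLT}. Given the span $E$ of the translates chosen so far
and a unit vector $r\perp E$, we change the generator slightly and append a
family with basis constant near one. Its span must be almost orthogonal to $E$
and must capture a fixed proportion of $r$. The construction of this family is
where we depart from \cite{FLT}.

We approximate $r$ by a multiple of the mean of a periodic sequence
$g_1,\dots,g_L$ of signed translates of $g$. The new translates are indexed by
monomials $z^l\zeta^k$, with $1\le l\le L$ and $k\ne0$. We change the generator
in two ways.

First, we multiply $\widehat g$ by a product of $L$ rapidly oscillating factors,
each of which nearly vanishes on a short arc $B$. The new translates with index
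$l$ can then reproduce $g_l$. This is the separation of spectra of Kozma and
Olevskii~\cite{KO}, in the form used by Lev and
Tselishchev~\cite[Section~3]{LTp}; it also underlies \cite{FLT}. By itself it
gives neither a bound on the basis constant nor any preference for $r$.

Second, we add a small distant function $\psi$, which restores the part of the
norm that was lost on $B$. Kronecker's theorem lets us restore it with a twist,
namely a regularized form of Babenko's weight $|1-z|^\beta$ \cite{Ba}. For small
$\beta$ the basis constant is then close to one. On the other hand, the weight
is small at $z=1$. Because of this, the mean of the $g_l$ can be reproduced by a
vector of bounded norm, and no other direction can.

\section{Two finite-dimensional ingredients}

\subsection{Prescribing a Gram matrix}

\begin{lemma}\label{lem:kronecker}
Let $\lambda_1,\dots,\lambda_n$ be linearly independent over $\Q$, and let
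$\chi_1,\dots,\chi_n$ be unimodular measurable functions on a finite measure
space $(\Omega,\mu)$. Then the quadratic form $\int|\sum c_j\chi_j|^2\,d\mu$ on
$\R^n$ is a limit of forms $\norm{\sum c_jT_{\lambda_j}\psi}_2^2$ with
$\psi\in\G$.
\end{lemma}

\begin{proof}
The given form is a limit of finite positive combinations of the forms
$|\sum c_jw_j|^2$ with $w\in\T^n$. By Kronecker's theorem we may take
$w_j=e^{-2\pi i\lambda_jt}$ with $t\in\R$. As the $c_j$ are real, the expression
$|\sum c_je^{-2\pi i\lambda_jt}|^2$ is even in $t$. Spreading each point mass
over short intervals around $\pm t$, we approximate the given form by
\[
\int_\R\Bigl|\sum_jc_je^{-2\pi i\lambda_jt}\Bigr|^2W(t)\,dt,
\]
with $W\ge0$ even and integrable. By Plancherel's theorem this equals
$\norm{\sum c_jT_{\lambda_j}\psi}_2^2$, where $\psi$ is the real function with
$\widehat\psi=\sqrt W$. Finally, $\G$ is dense in $L^2(\R)$.
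\end{proof}

\subsection{A weight on the torus}

Let $0<\beta\le1/4$, let $L\ge2$ be an integer, and let $B\subset\T$ be an arc
centered at $1$ of measure $0<b\le1/2$. Put $\rho=1-1/L$ and
$\omega(z)=|1-\rho z|^\beta$. Let $\mathcal F$ be the space of polynomials
\[
F(z,\zeta)=\sum_{l=1}^L\sum_{k\ne0}c_{lk}z^l\zeta^k=\sum_{l=1}^Lz^lC_l(\zeta)
\]
on $\T^2$ with real coefficients. We give it the norm
\begin{equation}\label{eq:norm}
\norm F_*^2=\iint_{\zeta\notin B}|F|^2+\iint_{\zeta\in B}|F|^2\omega(z).
\end{equation}
The first estimate uses the argument of Helson and Szeg\H o~\cite{HS}.

\begin{lemma}\label{lem:hs}
Any finite set of the monomials $z^l\zeta^k$, ordered first by $l$ and then by
$k$, has basis constant at most $(1-4\beta^2)^{-1/2}$ in the norm
\eqref{eq:norm}.
\end{lemma}

\begin{proof}
Put $\Phi=(1-\rho z)^\beta$ for $\zeta\in B$, and $\Phi=1$ for $\zeta\notin B$.
Then $\norm F_*^2=\iint|F|^2|\Phi|$. Since $|\arg\Phi|\le\pi\beta/2$, we have
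$\bigl||\Phi|-\Phi\bigr|\le2\beta|\Phi|$. For every $\zeta$, the function $\Phi$
is analytic in $z$ and equals one at $z=0$. Hence $\iint z^l\zeta^k\Phi=0$ if
$l>0$, and also if $l=0$ and $k\ne0$.

If all the monomials of $F$ precede those of $G$, it follows that
$\iint G\overline F\Phi=0$. So
$\bigl|\iint G\overline F|\Phi|\bigr|\le2\beta\norm F_*\norm G_*$, and
\[
\norm{F+G}_*^2\ge\norm F_*^2-4\beta\norm F_*\norm G_*+\norm G_*^2
\ge(1-4\beta^2)\norm F_*^2.\qedhere
\]
\end{proof}

For $F\in\mathcal F$, let $a_l=a_l(F)$ be the average of $C_l$ over
$\T\setminus B$. It is real because $B$ is symmetric.

\begin{lemma}\label{lem:averages}
If $\norm F_*=1$, then
\[
\sum_{l=1}^La_l^2\le4bL^\beta,\qquad\sum_{l=1}^{L-1}(a_l-a_{l+1})^2\le16b.
\]
There is $F_0\in\mathcal F$ with $a_l(F_0)=1/L$ for every $l$ and
$\norm{F_0}_*^2\le L^{-1}+17b^{-1}L^{-1-\beta}$.
\end{lemma}

\begin{proof}
Each $C_l$ has integral zero, so
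\[
a(z):=\sum_la_lz^l=-\frac1{1-b}\int_BF(z,\zeta)\,d\zeta.
\]
The Cauchy--Schwarz inequality gives $\int|a|^2\omega\le4b$. Now
$|1-\rho z|\ge1/L$, and hence $|1-z|/2\le\min\{1,|1-\rho z|\}$. Thus
$1\le L^\beta\omega$ and $|1-z|^2\le4\omega$. Parseval's identity for $a$ and
for $(1-z)a$ gives the two inequalities.

Let $\Delta(z)=L^{-1}\sum_{l=1}^Lz^l$. For $z=e^{2\pi it}$ with $|t|\le1/2$, we
have $|\Delta(z)|\le2/(1+L|t|)$ and $|1-\rho z|\le2\pi(1+L|t|)/L$. Therefore
\[
\int|\Delta|^2\omega\le4\Bigl(\frac{2\pi}L\Bigr)^\beta
\int_\R(1+L|t|)^{\beta-2}\,dt\le17L^{-1-\beta}.
\]
The function $C=1-\1_B/b$ has integral zero and equals one outside $B$. For
$\Delta(z)C(\zeta)$, the right side of \eqref{eq:norm} is strictly less than
$L^{-1}+17b^{-1}L^{-1-\beta}$. To obtain $F_0$, replace $C$ by a Fourier partial
sum of high order, rescaled to have average one on $\T\setminus B$.
\end{proof}

\section{One stage in \texorpdfstring{$L^2(\R)$}{L2(R)}}

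Put $K_\beta=\sqrt{(1+4\beta^2)/(1-4\beta^2)}$.

\begin{proposition}\label{prop:block}
Let $0<\beta\le1/4$, $0\ne g\in\G$ and $R,\delta>0$. Let $E\subset L^2(\R)$ be
finite-dimensional, and let $r\perp E$ be a unit vector. There are $g'\in\G$
with $[g'-g]_R<\delta$ and a finite independent list of translates of $g'$, with
basis constant less than $K_\beta+\delta$, whose span $Y$ satisfies
\[
\norm{P_EP_Y}<\delta,\qquad\norm{P_Yr}_2>\beta/10.
\]
\end{proposition}

\begin{proof}
We may assume that $\norm g_2=1$ and $\delta<1/4$.

\emph{Step 1: the mean of a periodic sequence.} The function $\widehat g$ is
entire and not zero, so Wiener's theorem applies. Approximate $r$ by a rational
combination of translates of $g$ and clear denominators. Allowing repetitions,
we obtain functions $g_l=\sigma_lT_{s_l}g$, with $\sigma_l=\pm1$, such that
\[
h=\frac1d\sum_{l=1}^dg_l\ne0,\qquad\Bigl\|\frac h{\norm h_2}-r\Bigr\|_2<\delta.
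\]
Extend $\sigma_l$ and $s_l$ with period $d$. Let $L$ be a large multiple of $d$,
and use the space $\mathcal F$ with
\[
b=\beta^2\norm h_2^{-2}L^{-1-\beta}.
\]
Below, $F$ has $\norm F_*=1$, and $o(1)$ denotes a quantity that tends to zero
as $L\to\infty$, uniformly in $F$. Note that $bL=o(1)$.

Define $MF=\sum_{l=1}^La_l(F)g_l$. Lemma~\ref{lem:averages} gives
$\sum a_l^2=o(1)$ and
\[
\Bigl|\sum_la_l\Bigr|\,\norm h_2\le(4bL^{1+\beta})^{1/2}\norm h_2=2\beta.
\]
The sums $\xi_l=\sum_{j\le l}(g_j-h)$ have norms at most $2d$, and $\xi_L=0$.
Summation by parts and Lemma~\ref{lem:averages} give
\[
\Bigl\|MF-\Bigl(\sum_la_l\Bigr)h\Bigr\|_2
=\Bigl\|\sum_{l<L}(a_l-a_{l+1})\xi_l\Bigr\|_2\le8d\sqrt{bL}=o(1).
\]
Since $\norm{P_Eh}_2\le\delta\norm h_2$, we conclude that
\begin{equation}\label{eq:M}
\norm{MF}_2\le2\beta+o(1),\qquad\norm{P_EMF}_2\le2\beta\delta+o(1).
\end{equation}
For large $L$, the polynomial $F_0$ of Lemma~\ref{lem:averages} satisfies
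\begin{equation}\label{eq:F0}
MF_0=h,\qquad\norm{F_0}_*\le5\norm h_2/\beta.
\end{equation}

\emph{Step 2: a model on $\T^L$.} Let $\Theta$ be the uniform probability
density on $(\T\setminus B)^L$. Consider the function
\[
H_F(\zeta_1,\dots,\zeta_L)=\Theta(\zeta_1,\dots,\zeta_L)\sum_lC_l(\zeta_l)g_l,
\]
with values in complex $L^2(\R)$. Under $\Theta$, the variables $C_l(\zeta_l)$
are independent and have means $a_l$. Hence $\int H_F=MF$. As
$\Theta^2=(1-b)^{-L}\Theta$ and $\norm{g_l}_2=1$, adding the variances gives
\begin{align}
\int\norm{H_F}_2^2
&=(1-b)^{-L}\Bigl(\norm{MF}_2^2+\frac1{1-b}\iint_{\zeta\notin B}|F|^2
-\sum_la_l^2\Bigr)\notag\\
&=\norm{MF}_2^2+\iint_{\zeta\notin B}|F|^2+o(1).\label{eq:model}
\end{align}
Also $\int|\Theta-1|^2=(1-b)^{-L}-1=o(1)$.

\emph{Step 3: transfer to the line.} For each $L$, fix a finite set of monomials
whose span $\mathcal F_0$ contains $F_0$. From now on $F\in\mathcal F_0$. In
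this step and the next, every approximation concerns finitely many inner
products for a fixed $L$. We make each error at most $1/L$ on the unit sphere of
$\mathcal F_0$, and absorb it in $o(1)$.

Let $\Theta'=\sum_m\theta_m\zeta_1^{m_1}\cdots\zeta_L^{m_L}$ be a Fourier
partial sum of $\Theta$. Its coefficients are real, and $\theta_0=1$. Take
$\tau\in\R^L$ with coordinates linearly independent over $\Q$. For $A>0$, put
\[
g_A=\sum_m\theta_mT_{Am\cdot\tau}g\in\G,\qquad\lambda_{lk}=s_l+Ak\tau_l.
\]
For $f\in L^2(\R)$, write
\[
F[f]=\sum_{l,k}c_{lk}\sigma_lT_{\lambda_{lk}}f.
\]
Then $F[g_A]=\sum_mT_{Am\cdot\tau}v_m$, where the $v_m$ are the Fourier
coefficients of $\Theta'\sum_lC_l(\zeta_l)g_l$. The numbers $m\cdot\tau$ are
distinct. So, as $A\to\infty$, the function $F[g_A]$ tends weakly to $v_0$, and
its squared norm tends to $\sum\norm{v_m}_2^2$. As $\Theta'\to\Theta$ in
$L^2(\T^L)$, these limits tend to $MF$ and to $\int\norm{H_F}_2^2$. In the same
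way,
\[
\lim_{A\to\infty}[g_A-g]_R=\Bigl(\sum_{m\ne0}\theta_m^2\Bigr)^{1/2}
\le\Bigl(\int|\Theta-1|^2\Bigr)^{1/2}.
\]
Choose first $\Theta'$ and then $A$. With $E_1=E+\R r$, equation
\eqref{eq:model} gives $[g_A-g]_R=o(1)$ and
\begin{equation}\label{eq:first}
\begin{gathered}
\norm{F[g_A]}_2^2=\norm{MF}_2^2+\iint_{\zeta\notin B}|F|^2+o(1),\\
\norm{P_{E_1}(F[g_A]-MF)}_2=o(1).
\end{gathered}
\end{equation}

\emph{Step 4: restoring the arc.} Keeping $g_A$ fixed, move the $\lambda_{lk}$
slightly so that they become linearly independent over $\Q$. By continuity of
translation, \eqref{eq:first} persists. Apply Lemma~\ref{lem:kronecker} to the
functions $\sigma_lz^l\zeta^k$ on $\T\times B$, with the weight $\omega(z)$. We
get $\psi\in\G$ with
\[
\norm{F[\psi]}_2^2=\iint_{\zeta\in B}|F|^2\omega+o(1),\qquad
\norm\psi_2^2=b\int\omega+o(1)=o(1).
\]
Put $g'=g_A+T_t\psi$. As $t\to\infty$, the function $F[T_t\psi]=T_tF[\psi]$
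keeps its norm and tends weakly to zero. For large $t$ we thus have
$[g'-g]_R=o(1)$ and, by \eqref{eq:norm} and \eqref{eq:first},
\begin{equation}\label{eq:final}
\norm{F[g']}_2^2=1+\norm{MF}_2^2+o(1),\qquad
\norm{P_{E_1}(F[g']-MF)}_2=o(1).
\end{equation}

\emph{Step 5: the conclusions.} List the translates $T_{\lambda_{lk}}g'$ in the
order of Lemma~\ref{lem:hs}, and let $Y$ be their span. By \eqref{eq:M} and
\eqref{eq:final},
\[
1-o(1)\le\norm{F[g']}_2\le\sqrt{1+4\beta^2}+o(1).
\]
The signs $\sigma_l$ do not affect basis constants. So the list is independent,
and by Lemma~\ref{lem:hs} its basis constant is at most $K_\beta+o(1)$. The same
two equations give $\norm{P_EP_Y}\le2\beta\delta+o(1)$. Finally, \eqref{eq:F0}
and \eqref{eq:final} show that $y=F_0[g']\in Y$ satisfies, for large $L$,
\[
\norm y_2\le6\norm h_2/\beta,\qquad
\pair yr\ge\bigl(1-\delta-o(1)\bigr)\norm h_2.
\]
Hence $\norm{P_Yr}_2\ge\beta/8-o(1)$. All the assertions hold once $L$ is large.
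\end{proof}

\section{Assembling the basis in \texorpdfstring{$L^2(\R)$}{L2(R)}}

\begin{proof}[Proof of Theorems~\ref{thm:translates} and~\ref{thm:properties}
for $p=2$]
Choose $\beta$ with $K_\beta<1+\eps/2$. For $g\in L^2(\R)$ and a nonempty finite
list $\Lambda$ of reals, let $E(g,\Lambda)$ be the span of
$(T_\lambda g)_{\lambda\in\Lambda}$. Call $(g,\Lambda)$ \emph{admissible} if
these translates are independent and have basis constant less than $1+\eps/2$.
For fixed $\Lambda$, this is an open condition on $g\in L^2(\R)$, and
$P_{E(g,\Lambda)}$ is norm continuous in $g$ where it holds.

Let $(g,\Lambda)$ be admissible with $g\in\G$, and let
$f\notin E=E(g,\Lambda)$. Apply Proposition~\ref{prop:block} with
$r=(f-P_Ef)/\dist(f,E)$, and put $E'=E(g',\Lambda)$. As $\delta\to0$, we have
$P_{E'}\to P_E$, and hence $\kappa=\norm{P_{E'}P_Y}\to0$. For $x\in E'$ and
$y\in Y$,
\[
(1-\kappa)(\norm x_2^2+\norm y_2^2)\le\norm{x+y}_2^2
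\le(1+\kappa)(\norm x_2^2+\norm y_2^2).
\]
The old list followed by the new one therefore has basis constant at most
$\sqrt{(1+\kappa)/(1-\kappa)}$ times the larger of their constants. For small
$\delta$ the extended pair is admissible. Since $\dist(r,Y)\le1-\beta^2/200$, we
also have, for small $\delta$,
\[
\dist(f,E'+Y)\le\dist(P_Ef,E')+\dist(f,E)\dist(r,Y)
\le\Bigl(1-\frac{\beta^2}{400}\Bigr)\dist(f,E).
\]
By repeating this finitely often, we can make the distance from $f$ as small as
we like, with a total change of the generator that is as small as we like in any
norm $[\,\cdot\,]_R$.

Let $(f_t)$ be dense in $L^2(\R)$. Start with a Gaussian $g_0$ and
$\Lambda_0=(0)$. Construct admissible pairs $(g_t,\Lambda_t)$, with $g_t\in\G$
and $\Lambda_t$ extending $\Lambda_{t-1}$, such that
\[
\dist(f_t,E(g_t,\Lambda_t))<1/t,\qquad
[g_t-g_{t-1}]_t<2^{-t}\min\{1,\eta_1,\dots,\eta_{t-1}\}.
\]
Here $\eta_t>0$ is chosen after step $t$, so small that admissibility and the
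first inequality survive any change of $g_t$ by at most $\eta_t$ in $L^2(\R)$.

The $g_t$ converge to a real function $g$ with an entire extension, and
$\norm{g-g_t}_2\le\eta_t$ for every $t\ge1$. Thus every $(g,\Lambda_t)$ is
admissible, and $\dist(f_t,E(g,\Lambda_t))<1/t$. The translates of $g$ along the
union of the lists therefore have dense span. By (B1), they form a Schauder
basis of $L^2(\R)$ with constant at most $1+\eps/2$.
\end{proof}

\end{document}
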